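# Minimum-entropy coupling: the optimal dependence on accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that couples $m$ discrete distributions within $\varepsilon$ bits of the minimum entropy in time $2^{\tilde O(\sqrt m/\varepsilon)}L^{O(1)}$, where $L$ is the input length. The best previous bound, due to Wang, is $2^{\tilde O(1/\varepsilon^2)}L^{O(1)}$. We also prove that, under the exponential time hypothesis, Wang's bound is optimal up to logarithmic factors in the exponent when $m$ is unrestricted. The optimal power of $1/\varepsilon$ in the exponent, previously known to lie between 1 and 2, is therefore exactly 1 for every fixed $m\ge2$ and exactly 2 for unrestricted $m$. Finally, we improve the guarantee of the greedy algorithm for arbitrary $m$ from about 1.22 bits to 1.156 bits.

## 1. Introduction

A *coupling* of distributions $p_1,\dots,p_m$ is a joint distribution with these marginals. Let $\mathrm{OPT}$ be the least Shannon entropy of a coupling. An *$\varepsilon$-approximation* is a coupling of entropy at most $\mathrm{OPT}+\varepsilon$.

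The marginals are explicit lists of rationals of total length $L$, with $n\le L$ nonzero entries in all. We write $\log$ for $\log_2$, and $\tilde O$ hides powers of $\log(1/\varepsilon)$. ETH is the exponential time hypothesis [9].

### Previous results

Cicalese, Gargano and Vaccaro [5] achieved an error of one bit for $m=2$, and Li [6] achieved two bits for all $m$. Compton [7] proved that the greedy algorithm of Kocaoglu et al. [4] has error at most $\log e$. The strongest later results are the following.

* **Compton, Katz, Qi, Greenewald and Kocaoglu [1]** proved that greedy has error at most $(\log e)/e\approx0.53$ for $m=2$, and at most $(1+\log e)/2\approx1.22$ for all $m$. These bounds hold against their *profile* lower bound, found independently by Shkel and Yadav [8].
* **Compton [2]** computed an $\varepsilon$-approximation in time $n^{\mathrm{poly}(1/\varepsilon)\exp(O(m))}$.
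* **Wang [3, Theorems 1.1 and 1.2]** computed one in time $2^{\tilde O(\varepsilon^{-2})}L^{O(1)}$ for arbitrary $m$. Wang also proved that ETH excludes time $2^{O(\varepsilon^{-1+\delta})}L^{O(1)}$ for every $\delta\in(0,1)$, even for $m=2$.

### New results

**Theorem 1.** For $0<\varepsilon\le1/2$ and $m\le\varepsilon^{-2}$, an $\varepsilon$-approximation can be computed deterministically in time
$$2^{O(\sqrt m\,\varepsilon^{-1}\log^3(1/\varepsilon))}\,L^{O(1)}.$$
The implied constants are absolute.

Using Wang's algorithm when $m>\varepsilon^{-2}$ gives time $2^{\tilde O(\min\{\sqrt m,\,1/\varepsilon\}/\varepsilon)}L^{O(1)}$ for all $m$.

**Theorem 2.** Assume ETH. There is a constant $C$ such that no deterministic algorithm computes an $\varepsilon$-approximation in time
$$2^{O(\varepsilon^{-2}/\log^C(1/\varepsilon))}\,L^{O(1)},$$
even on instances with $m\le\varepsilon^{-2}$.

The *precision exponent* is the infimum of those $c$ for which time $2^{O(\varepsilon^{-c})}L^{O(1)}$ is achievable. Together with [3], the two theorems determine it under ETH.

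| Number of marginals | Previously known | Now |
|---|---|---|
| Any fixed $m\ge2$ | between 1 and 2 | **exactly 1** |
| Unrestricted | between 1 and 2 | **exactly 2** |

Theorem 2 also shows that $\sqrt m$ in Theorem 1 cannot be replaced by $m^{1/2-\delta}$ for any $\delta>0$.

The third result strengthens the general-$m$ theorem of [1] for the same algorithm and the same lower bound $H_{\rm prof}\le\mathrm{OPT}$, which is defined in Section 5.

**Theorem 3.** For every $m$, the greedy coupling has entropy at most
$$H_{\rm prof}+\frac{9+5\ln(14/9)}{14\ln2}<H_{\rm prof}+1.156 .$$

### Methods and credit

The algorithm uses a floating-point grid of sizes, as in [2]. As in [3], it chooses a threshold by averaging, enumerates large atoms, and solves a configuration linear program for the rest. Such programs and their rounding come from bin packing [12, 13].

The new step bounds the information that crosses the threshold. Among the first $U$ windows of scales, one has mass at most $1/U$, so a grid $U$ times coarser suffices there. The atoms above this window are described once, using $\tilde O(U/\varepsilon)$ bits. Each marginal then needs only $\tilde O(1/(U\varepsilon))$ further bits. Taking $U\approx\sqrt m$ balances the two costs.

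The lower bound stores about $1/\varepsilon$ vertices of a graph at each of about $1/\varepsilon$ scales. The marginal for an edge makes one binary choice among its largest atoms. A chain of bins carries that choice down to the scales of the two endpoints.

Theorem 3 refines the remaining-mass argument of [1].

## 2. Couplings as packings

View each entry of a marginal as a *bin* of that capacity. A finite multiset of positive numbers is a *partial source* if, for every $i$, it can be packed into the bins of $p_i$. It is a *source* if its total is 1.

The atoms of a coupling form a source. Conversely, a source $q$ and its $m$ packings define a coupling of entropy at most $H(q)$. So $\mathrm{OPT}$ is the least entropy of a source. Since entropy is concave, some optimal coupling is a vertex of the coupling polytope, and hence has at most $n$ atoms.

The *greedy algorithm* selects a largest remaining bin in each marginal. It outputs the least of these $m$ capacities as an atom, subtracts it from the selected bins, and repeats. Its atoms are nonincreasing, and each step empties a bin. In particular, it completes any packed partial source to a source using at most $n$ more atoms.

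## 3. Proof of Theorem 1

### 3.1 Parameters and a structured solution

Fix the following parameters.

* $\tau<1$ is the largest power of two with $n\tau(\Lambda+3)\le\varepsilon/4$, where $\Lambda=\log(1/\tau)$. Thus $1/\tau=\mathrm{poly}(n/\varepsilon)$.
* $k$ is the least positive integer with $4k2^{-k}\le\varepsilon/8$. Thus $2^k=O(\varepsilon^{-1}\log(1/\varepsilon))$.
* $U$ is the least power of two with $U\ge\sqrt m$, and $k'=k-\log U$. Since $U\le2/\varepsilon$, we have $k'\ge4$.
* $d=2^k(\Lambda+1)$.
* $\theta$ is the largest power of two with $d(d+2)\theta\Lambda\le\varepsilon/8$, and $\lambda=\log(1/\theta)$.

Let $W_l$ be the set of numbers $z2^e\tau\le1$ with integers $1\le z<2^l$ and $e\ge0$. It has at most $2^l$ elements between consecutive powers of two. Put $W=W_k$. Then $|W|\le d$ and $W_{k'}\subseteq W$. We identify multisets over $W$ with their count vectors.

Give an atom of size $w$ the *profit* $w\log(w/\tau)$, and let $\Phi$ denote total profit. A source $q$ has $H(q)=\Lambda-\Phi(q)$. Every atom has profit at least $-\tau$, so greedy completes any packed partial source $x$ to a coupling of entropy at most
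$$\Lambda-\Phi(x)+n\tau. \tag{1}$$
For $w\in W$, the profit lies in $[0,w\Lambda]$.

**Lemma 4.** There are $a\in\{\theta,\theta^2,\dots,\theta^U\}$ and a partial source $x^*$ over $W$ such that all its sizes in $[\theta a,a)$ belong to $W_{k'}$, and
$$\Phi(x^*)\ge\Lambda-\mathrm{OPT}-n\tau(\Lambda+2)-\varepsilon/4 .$$

*Proof.* Let $w\le1$ be a multiple of $\tau$, let $l\ge3$, and put $\gamma=2^{1-l}\le1/4$. Split $w$ into $w_0,w_1,\ldots\in W_l$ by repeatedly removing the $l$ leading binary digits. Then $w-w_0\le\gamma w$ and $w_j\le\gamma^jw$. Since $x\log(1/x)$ increases on $(0,1/4]$, the profit lost is
$$\sum_jw_j\log\frac w{w_j}\le\gamma w\log e+w\sum_{j\ge1}j(l-1)\gamma^j\le4l2^{-l}w. \tag{2}$$

Start with an optimal source of at most $n$ atoms. Rounding them down to multiples of $\tau$ loses profit at most $n\tau(\Lambda+2)$. Splitting the results with $l=k$ loses at most $\varepsilon/8$.

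One of the $U$ disjoint intervals $[\theta a,a)$ now contains atoms of total mass at most $1/U$. Split these atoms with $l=k'$. By (2), this loses at most $4k'2^{-k'}/U\le\varepsilon/8$. ∎

### 3.2 Fractional packings

A *configuration* for a bin is a vector in $\mathbb Z_{\ge0}^W$ whose total size fits in the bin. For a family $\mathcal B$ of bins, let $\mathcal P(\mathcal B)$ be the Minkowski sum of the convex hulls of their configurations. This polytope is down-closed in the nonnegative orthant.

It has a linear description of size $\mathrm{poly}(|\mathcal B|,1/\tau)$. For each bin, take the acyclic graph on the multiples of $\tau$ up to its capacity, with arcs of each length $w\in W$ and slack arcs of length $\tau$. Configurations are the count vectors of paths from the first node to the last. Their convex hull is therefore a linear image of the unit-flow polytope.

**Lemma 5.** Given a rational $x\in\mathcal P(\mathcal B)$, one can pack into $\mathcal B$ at least $x_w-d$ atoms of each size $w$, in time polynomial in $1/\tau$ and the length of the data.

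*Proof.* Decompose the flows into paths. The resulting configuration weights satisfy one equation per bin and one per size. A basic feasible solution of this system has at most $|\mathcal B|+d$ positive weights, so at most $d$ bins use more than one configuration. In each such bin, use the coordinatewise floor of its mean configuration. ∎

### 3.3 The algorithm

Try every $a\in\{\theta,\dots,\theta^U\}$. Call a size $w\in W$

* a *head* size if $w\ge\theta$;
* a *middle* size if $a\le w<\theta$;
* a *window* size if $\theta a\le w<a$;
* *tiny* if $w<\theta a$.

Call a bin *big* if its original capacity is at least $a$, and *huge* if it is at least $\theta$. A marginal has at most $1/a$ big bins and at most $1/\theta$ huge bins.

Put $b_w=\lceil\theta^2/w\rceil$. Rounding an integer count down to a multiple of $b_w$ loses mass less than $\theta^2$, and loses nothing for a head size. Call a count vector $y$ *round* if

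* its total size is at most 1, and each $y_w$ is a multiple of $b_w$;
* it uses no tiny sizes, and its window sizes belong to $W_{k'}$.

Let $\mathcal R$ be the set of round vectors.

**Step 1.** For each marginal $i$, compute all sums $z=\sum_Bz_B$ over its huge bins $B$, where each $z_B$ is a round configuration for $B$. Keep one witness $(z_B)$ for each sum. This is a dynamic program over the bins with state set $\mathcal R$.

Call $y\in\mathcal R$ *realizable in $i$* if some such sum $z$ agrees with $y$ on head sizes and satisfies
$$(y-z)_+\in\mathcal P(\text{bins of }p_i\text{ that are big but not huge}).$$
Test every pair $y,z$ by linear programming. For each realizable $y$, record the placement of the head atoms in one successful witness. With that placement,
$$\text{the non-head part of }y\text{ lies in }\mathcal P(\text{residual big bins of }p_i). \tag{3}$$

**Step 2.** Enumerate all tuples $(y_1,\dots,y_m)$ in which $y_i$ is realizable in $i$ and all the $y_i$ agree outside the window. For each tuple, place the common head atoms as recorded. Then solve the linear program
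$$\max\ \Phi(x)\quad\text{subject to}\quad x\in\bigcap_{i=1}^m\mathcal P(\text{all residual bins of }p_i),\qquad x_w=0\text{ for head sizes}. \tag{4}$$

**Step 3.** Choose the $a$ and the tuple that maximize the head profit plus the value of (4). By Lemma 5, the head atoms together with $\max\{0,\lceil x_w-d\rceil\}$ atoms of each other size can be packed in every marginal. Complete this partial source greedily.

### 3.4 The error

Take $a$ and $x^*$ from Lemma 4, and fix a reference packing of $x^*$ in each marginal.

**Lemma 6.** Some enumerated tuple has the same head atoms as $x^*$ and makes the vector
$$x'_w=(x^*_w-2\theta/w)_+\qquad(w\text{ not a head size})$$
feasible in (4).

*Proof.* Let $y_i^*$ count the non-tiny atoms in the big bins of the $i$th reference packing. It agrees with $x^*$ on head and middle sizes, since those atoms fit only in big bins.

Define $y_i$ to equal $y_i^*$ on head sizes. On every other size, round $(y^*_{i,w}-\lfloor\theta/w\rfloor)_+$ down to a multiple of $b_w$. The $y_i$ are round, agree outside the window, and satisfy
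$$y^*_{i,w}-2\theta/w\le y_{i,w}\le y^*_{i,w}.$$

To see that $y_i$ is realizable, round down the non-tiny reference contents of each huge bin, and let $z$ be their sum. No head atom is lost. For any other size $w$, the lost mass is at most $\theta^2/\theta=\theta$, so at most $\lfloor\theta/w\rfloor$ atoms are lost. Hence $(y_i-z)_+$ is at most the reference contents of the other big bins.

The head placement recorded for $y_i$ may differ from the reference placement. We check that $x'$ is feasible with the recorded one.

Keep the reference contents of all bins that are not big. By (3), the residual big bins have random configurations whose expected sum is the non-head part of $y_i$. This supplies at least $x'_w$ atoms of every middle and window size.

For tiny $w$, let $T_w$ be the mass of size-$w$ atoms in the big bins of the reference packing, and put $T=\sum_wT_w$. If $T=0$ we are done. Otherwise, since $y_i\le y_i^*$, the expected free space in the big bins is at least $T$.

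Independently choose a tiny size $w$ with probability $T_w/T$, and add to each big bin as many copies of $w$ as fit. Each big bin wastes less than $w$, so the expected mass added in size $w$ is at least
$$\frac{T_w}T\Big(T-\frac wa\Big)\ge T_w-\theta .$$
Thus a point of the $i$th polytope dominates $x'$, and down-closedness finishes the proof. ∎

Passing from $x^*$ to its head atoms together with $x'$ loses profit at most $2d\theta\Lambda$. The rounding in Step 3 loses at most $d^2\theta\Lambda$. By (1) and Lemma 4, the output has entropy at most
$$\mathrm{OPT}+n\tau(\Lambda+3)+\varepsilon/4+d(d+2)\theta\Lambda\le\mathrm{OPT}+5\varepsilon/8 .$$

To work with rationals, replace each $\log(w/\tau)$ by an approximation within $\varepsilon/8$. Every candidate has mass at most 1, so this adds at most $\varepsilon/4$ to the error.

### 3.5 The running time

Each coordinate of a round vector has at most $1+\theta^{-2}$ possible values. There are $O(2^kU\lambda)$ non-tiny sizes, and at most $2^{k'}\lambda$ allowed window sizes. Hence $|\mathcal R|$ and the number of tuples are both at most
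$$2^{O(2^k\lambda^2(U+m/U))}=2^{O(A\lambda^2)},\qquad A=2^k\sqrt m .$$
The total time is $2^{O(A\lambda^2)}\mathrm{poly}(L,1/\varepsilon)$.

We have $1/\varepsilon\le A=O(\varepsilon^{-3})$ and $\lambda=O(\log(1/\varepsilon)+\log\log(4n))$. If $\log(4n)\le A^2$, then $\lambda=O(\log(1/\varepsilon))$, which gives the stated bound. Otherwise $A<\sqrt{\log(4n)}$, so $A\lambda^2=O(\log(4n))$ and the time is polynomial in $L$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We use the following standard consequence of ETH. Write $\mathrm{vc}(G)$ for the vertex cover number of a graph $G$.

**Fact 7.** Under ETH there are constants $c_0>0$, $C_0$ and $\Delta$ such that no algorithm with running time $2^{O(N/\log^{C_0}N)}$ estimates $\mathrm{vc}(G)$ within $\pm c_0N$ on all $N$-vertex graphs of maximum degree at most $\Delta$.

Indeed, ETH excludes time $2^{o(s)}$ for 3-SAT with $s$ clauses [9]. The quasilinear PCP theorem [10] reduces this problem to constant-gap 3-SAT with $s\,\mathrm{polylog}\,s$ clauses. The linear-size reductions of [11] then give a gap of order $N$ for vertex cover in bounded-degree graphs.

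We construct a base marginal $p_0$ and one marginal $p_e$ for each edge $e$. Sizes are unnormalized, and all marginals have the same total $T$. The entries of $p_0$ are called *items*, and the entries of $p_e$ are called *bins*.

A source $q$, packed into $p_0$, cuts each item into *pieces*. Define
$$\mathrm{cost}(q)=\sum_{\text{items }w}\ \sum_{\text{pieces }v\text{ of }w}v\log\frac wv=T\,\big(H(q/T)-H(p_0/T)\big). \tag{5}$$
Each vertex will own a set of items. Packing $p_e$ will essentially require trimming the items of one endpoint of $e$.

### 4.1 A constant-size system of labels

Let $g$ be a large even integer. For $1\le i\le g$ and $\sigma,t\in\{0,1\}$, define the following *types* and their *labels*.

* The *rail* $R(i,\sigma,t)$, on *side* $\sigma$, has label $a_{i,\sigma}+t\delta_i$.
* The *rung* $S(i,r,t)$ has label $c_{i,r}+t(r\delta_{i+1}-\delta_i)$. Here $r\in\{1,2\}$ if $i<g$, and $r=0$ if $i=g$.

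Terms multiplied by $r=0$ are omitted. The *pattern* $(i,\sigma,r)$ in *mode* $t$ is the multiset
$$R(i,\sigma,t),\qquad S(i,r,t),\qquad r\text{ copies of }R(i+1,\sigma,1-t).$$
In both modes its labels sum to
$$\beta(i,\sigma,r)=a_{i,\sigma}+c_{i,r}+r(a_{i+1,\sigma}+\delta_{i+1}).$$

**Lemma 8.** One can choose $g$, an integer $P\ge80$, and positive integers $a_{i,\sigma},c_{i,r},\delta_i$ so that, with $\rho=2^{(g-2)/2}$:

1. The labels are distinct and lie in $[P,1.1P]$. Also $\delta_i\le P/80$ and $\rho\ge100P$.
2. Side-0 rails have smaller labels than side-1 rails, and these have smaller labels than rungs.
3. The only multisets of types with label sum $\beta(i,\sigma,r)$ are the two modes of the pattern $(i,\sigma,r)$.

*Proof.* First regard the labels as linear forms in the variables $a,c,\delta$. Distinct types have distinct forms.

Suppose a multiset sums to the form $\beta(i,\sigma,r)$. The coefficients of the $a$ and $c$ variables force it to consist of some $R(i,\sigma,t)$, some $S(i,r,t')$, and $r$ rails $R(i+1,\sigma,t_l)$. The coefficient of $\delta_i$ gives $t=t'$. If $r>0$, that of $\delta_{i+1}$ gives $rt+\sum_lt_l=r$, so every $t_l=1-t$. Thus (3) holds for the forms.

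When all labels lie in $[P,1.1P]$, a multiset with sum $\beta(i,\sigma,r)$ has at most four members. So distinctness and (3) only require that $O(g^5)$ nonzero linear forms do not vanish. Let $Q=O(g^5)$ exceed their number, and put $P=80Q$. Choose independent uniform integers
$$\delta_i\in(0,Q],\quad a_{i,0}\in(P,P+Q],\quad a_{i,1}\in(P+2Q,P+3Q],\quad c_{i,r}\in(P+5Q,P+6Q].$$
These ranges give (2) and the bounds on the labels. Each form vanishes with probability at most $1/Q$, so a valid choice exists. Finally, $\rho\ge100P$ for large $g$. ∎

Fix these constants, and write $\star$ for the type $S(1,1,0)$. From now on, implied constants depend only on them and on $\Delta$.

### 4.2 The instance

Add isolated vertices to $G$ so that $N=M^2$ with $M=\rho^k$. This multiplies $N$ by at most a constant. We may assume $k$ is large. Put
$$\nu=k^{-2},\qquad\eta=\frac1{Mk^6},\qquad\kappa=\frac\eta M\log\frac1\eta,\qquad J=k+M+\Delta .$$
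Note that $\log(1/\eta)=\Theta(k)$ and $N\kappa=\Theta(k^{-5})$.

Properly colour $G$ with $\Delta+1$ colours, and cut the colour classes into at most $M+\Delta+1$ blocks of size at most $M$. This assigns each vertex $u$ a *level* $j(u)\in\{k,\dots,J\}$. Each level has at most $M$ vertices, and adjacent vertices have different levels. Give the vertices within each level distinct offsets
$$\omega_u\in\{\nu(1+l/M):1\le l\le M\}.$$

Let $d_j=\rho^{-j}$ for $0\le j\le J$, and set $d_{J+1}=0$.

**The marginal $p_0$** has three kinds of items.

* *Ordinary items.* Each level $0\le j\le J$ has $\rho^{j+1}$ items of each type. An item with label $\ell$ has size $\ell d_j$, except that type $S(g,0,1)$ has size $\ell d_j+\delta_1d_{j+1}$.
* *Vertex items.* A vertex $u$ of level $j$ has $\rho^j/M$ items of size $w_u=(c_{1,1}+\omega_u)d_j$. They count as level-$j$ items of type $\star$, with label $c_{1,1}$.
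* *Sand.* Level $J+1$ consists of items of size $\zeta=\eta d_J$, with total mass 1.

Every size in the construction is a multiple of $\zeta$. Each level has mass $O(1)$, so $T=O(M)$.

**The marginal $p_e$** for $e=\{u_0,u_1\}$ uses the counts
$$n_j=\rho^{\,j-h_j},\qquad h_j=\max\{0,\ k-|j-j(u_0)|,\ k-|j-j(u_1)|\}\qquad(0\le j\le J+1).$$
Then $n_0=1$ and $n_{j+1}/n_j\in\{1,\rho,\rho^2\}$. At the level of either endpoint, $n_j=\rho^j/M$.

For each $j\le J$, set $r_{j,1}=1$ and $r_{j,g}=0$. Choose $r_{j,2},\dots,r_{j,g-1}\in\{1,2\}$ with product $n_{j+1}/n_j$. Put $n_{j,1}=n_j$ and $n_{j,i+1}=r_{j,i}n_{j,i}$ for $i<g$. Thus
$$n_j\le n_{j,i}\le n_{j,g}=n_{j+1}\le\rho^{j+1}.$$

The bins are as follows.

* *Ladder bins.* At level $j$, position $i$ and side $\sigma$, there are $n_{j,i}$ bins with label $\beta=\beta(i,\sigma,r_{j,i})$. Their capacity is $\beta d_j$ if $i<g$. Those at position $g$ are called *links*, and have capacity $\beta d_j+(a_{1,\sigma}+\delta_1)d_{j+1}$.
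* *The root.* One bin, of level $-1$, has capacity $a_{1,0}+a_{1,1}+\delta_1$.
* *Private bins.* At level $j$, reserve $n_{j,i}$ ordinary items of each type $R(i,\sigma,t)$ and each type $S(i,r_{j,i},t)$. Every unreserved non-sand item gets a bin with its own size, level and label.

The non-sand items fill these bins exactly in two *standard packings*. Choose modes $t_0\ne t_1$, and fill each ladder bin on side $\sigma$ with its pattern in mode $t_\sigma$. A link of level $j<J$ on that side also receives one level-$(j+1)$ rail $R(1,\sigma,1-t_\sigma)$. The root receives the two remaining reserved rails of level 0. All unreserved items go in their private bins.

Now make two *modifications* for each $\sigma\in\{0,1\}$, with $j=j(u_\sigma)$. Labels do not change.

* Enlarge by $2\nu d_j$ each ladder bin at level $j$, position 1, side $\sigma$.
* Shrink by $\eta d_j$ the private bin of each item of $u_\sigma$.

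These raise the total capacity by at most $4\nu/M$. Finally, add bins of capacity $\zeta$ and level $J+1$ until the total is $T$.

The instance has $m=O(N)$ marginals. It has length $2^{O(M)}=2^{O(\sqrt N)}$ and can be built in time of that order.

### 4.3 A vertex cover gives a cheap source

**Lemma 9.** Some source has cost at most $(1+O(1/k))\,\mathrm{vc}(G)\,\kappa$.

*Proof.* For each $u$ in a minimum vertex cover, cut a piece of size $\eta d_{j(u)}$ from each of its items. The cost for $u$ is $(\eta/M)(\log(1/\eta)+O(1))$.

Consider an edge $e$ whose endpoint $u_\sigma$ is in the cover. Start from the standard packing with $t_\sigma=1$ and $t_{1-\sigma}=0$. The trimmed items of $u_\sigma$ fit their shrunken private bins. Their small pieces fit in the enlarged bins of that level, one per bin.

Each enlarged bin for $u_{1-\sigma}$ is in mode 0, so it contains an ordinary item of type $\star$. Exchange these items with the items of $u_{1-\sigma}$, keeping the pieces of a cut item together. Everything fits because $\eta\le\omega_{u_{1-\sigma}}\le2\nu$. Sand fills all remaining space exactly. ∎

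### 4.4 Cheap sources respect the ladder

Fix any source with $\mathrm{cost}\le2N\kappa=O(k^{-5})$. Choose a largest piece of each item as its *core*. The item's *damage* is the total size of its other pieces. For $0\le j\le J$, define:

* $D_j$, the total damage of level-$j$ items;
* $K_j$, the total mass of pieces of size at most $5Pd_j$ that come from items of levels $<j$.

These quantities do not depend on an edge. A non-core piece is at most half of its item, so $\sum_jD_j\le\mathrm{cost}$. If a piece $v$ of an item $w$ is counted in $l\ge1$ of the $K_j$, then $w/v\ge\rho^l/5\ge2^l$. Hence $\sum_jK_j\le\mathrm{cost}$ as well, and
$$\sum_j(D_j+K_j)=O(k^{-5}). \tag{6}$$
Put
$$E_j=D_j+K_j+\nu/M,\qquad\gamma_j=(E_{j-1}+E_j)/d_j,\qquad E_{-1}=0.$$

A level-$j$ item, for $j\le J$, is *intact* if its damage is at most $d_j/(100\rho)$. All but $O(D_j/d_j)$ level-$j$ items are intact.

Now fix an edge $e$ and the packing of the source into $p_e$. A bin *holds* an item if the item is intact and its core lies in that bin.

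Every level-$j$ item or bin with label $\ell$ has size in $[\ell d_j,(\ell+0.1)d_j]$. Three consequences follow.

* Bins of level $\ge j$ have capacity at most $5Pd_j$.
* A level-$j$ item can be held only by a bin of level $\le j$.
* A level-$j$ bin holds at most four level-$j$ items, and their labels sum to at most its own label. Indeed, the excess is an integer no greater than $0.1+0.04$.

Call a level-$j$ bin *exact* if this label sum equals its label. By Lemma 8, the level-$j$ items held by an exact ladder bin form its pattern in one of the two modes. An exact private bin holds exactly one level-$j$ item, which has the bin's label.

An exact link of level $j-1$, side $\sigma$ and mode $t$ has room at most $(a_{1,\sigma}+(1-t)\delta_1+0.04)d_j$ beyond the cores of its pattern. Therefore
$$\text{it holds at most one level-}j\text{ item, of label at most }a_{1,\sigma}+(1-t)\delta_1. \tag{7}$$

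**Lemma 10.** Let $0\le j\le J$.

**(a)** All but $O(E_j/d_j)$ level-$j$ bins are exact.

**(b)** If $j\ge1$, all but $O(\gamma_j)$ level-$j$ items are held by exact level-$j$ bins or by exact links of level $j-1$.

**(c)** If $j\ge1$, all but $O(\gamma_j)$ of the exact mode-1 links of level $j-1$ and side $\sigma$ hold a level-$j$ rail $R(1,\sigma,0)$.

*Proof.* (a) Let $V_j=n_j(a_{1,0}+a_{1,1}+\delta_1)d_j$. A standard packing, together with the bound on the modifications, shows two things.

* The total label of the level-$j$ items exceeds that of the level-$j$ bins by exactly $V_j/d_j$.
* The capacity of the bins of levels $<j$ exceeds the mass of the items of levels $<j$ by at most $V_j+4\nu/M$.

Define three nonnegative quantities.

* $X_j$ is $d_j$ times the total label of the level-$j$ items held by bins of levels $<j$.
* $Y_j$ is $d_j$ times the total amount by which the level-$j$ bins fall short of being exact.
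* $Z_j$ is the mass that comes from items of levels $>j$ and lies in bins of levels $<j$.

Counting labels, and allowing for items that are not intact, gives
$$X_j\ge V_j+Y_j-O(D_j).$$

The bins of levels $<j$ contain all but at most $K_j$ of the mass of the items of levels $<j$. They also contain level-$j$ cores of mass at least $X_j-D_j$, and the mass $Z_j$. Hence
$$X_j-D_j+Z_j\le V_j+4\nu/M+K_j .$$
Combining the two inequalities gives
$$Y_j+Z_j=O(E_j). \tag{8}$$
Each inexact bin contributes at least $d_j$ to $Y_j$, which proves (a).

(b) We count the other possibilities for a level-$j$ item.

* At most $O(\gamma_j)$ items are not intact.
* Inexact bins of levels $j-1$ and $j$ hold $O(\gamma_j)$ level-$j$ items, by (a), since each holds $O(1)$.
* Bins of levels $<j-1$ hold at most $Z_{j-1}/d_j=O(\gamma_j)$ of them, by (8).
* An exact bin of level $j-1$ that is not a link holds none. Its remaining room is at most $(2\nu\rho+\delta_1+0.04)d_j<(P-1)d_j$.

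(c) The level-$j$ rails of the two types $R(1,\sigma,\cdot)$ outnumber their private bins by $2n_j$. Exact level-$j$ ladder bins hold at most $n_j$ of them. By (b), at least $n_j-O(\gamma_j)$ of them are held by exact links of level $j-1$. This is true for each $\sigma$.

Each side has $n_j$ links at level $j-1$. By (7) and Lemma 8(2), an exact side-0 link cannot hold a side-1 rail. So the rails $R(1,1,\cdot)$ occupy all but $O(\gamma_j)$ of the side-1 links. Consequently, the rails $R(1,0,\cdot)$ occupy all but $O(\gamma_j)$ of the side-0 links. In a mode-1 link on side $\sigma$, (7) forces this rail to be $R(1,\sigma,0)$. ∎

Call a level $j$ *good* if
$$\sum_{i:\,|i-j|<k}(D_i+K_i)\le\frac1{k^3M}.$$
By (6), only $O(M/k)$ levels are not good. They contain $O(N/k)$ vertices.

Suppose both endpoints of $e$ have good levels. We have $d_jn_j=\rho^{-h_j}$ and $|h_j-h_{j-1}|\le1$. Also $\rho^{h_j}\le M$, and $h_j=0$ at distance at least $k$ from both endpoint levels. Therefore
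$$\sum_j\frac{\gamma_j}{n_j}=O\Big(\sum_j\rho^{h_j}E_j\Big)=O\Big(k^{-5}+\frac{J\nu}M+k^{-3}+k\nu\Big)=O(1/k). \tag{9}$$

**Lemma 11.** If both endpoints of $e$ have good levels, there is a side $\sigma$ such that, at every level, a $1-O(1/k)$ fraction of its position-1 ladder bins are exact and in mode 1.

*Proof.* Since $E_0/d_0=o(1)$, Lemma 10(a) shows that *every* level-0 bin is exact. Each side has one position-1 bin at this level. The level-0 items of type $\star$ outnumber their private bins by one, so these two bins cannot both be in mode 0. Choose a side $\sigma$ whose bin is in mode 1.

Let $f_{j,i}$ be the fraction of ladder bins at level $j$, position $i$ and side $\sigma$ that are exact and in mode 1. Thus $f_{0,1}=1$.

For $i<g$, consider the level-$j$ rails $R(i+1,\sigma,0)$. They outnumber their private bins by $n_{j,i+1}$, and all but $O(\gamma_j)$ of those bins hold one. The exact mode-1 bins at position $i$ hold another $f_{j,i}n_{j,i+1}$.

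An exact mode-0 bin at position $i+1$ needs one of these rails. So there are at most $(1-f_{j,i})n_{j,i+1}+O(\gamma_j)$ such bins. By Lemma 10(a),
$$f_{j,i+1}\ge f_{j,i}-O(\gamma_j/n_j).$$
The same count for the rails $R(1,\sigma,0)$, using Lemma 10(c), gives
$$f_{j,1}\ge f_{j-1,g}-O(\gamma_j/n_j)\qquad(j\ge1).$$
Sum these inequalities and apply (9). ∎

### 4.5 A cheap source gives a vertex cover

For a vertex $u$ of level $j$, let $I_u=[w_u-\eta d_j,\,w_u)$. An item *crosses* a number $y$ if its size exceeds $y$ and its core has size at most $y$.

**Lemma 12.** There is a constant $C_1$ such that every edge with both endpoints on good levels has an endpoint $u$ with the following property. Every $y\in I_u$ is crossed by at least $(1-C_1/k)\rho^{j(u)}/M$ vertex items of level $j(u)$.

*Proof.* Take $\sigma$ from Lemma 11. Put $u=u_\sigma$ and $j=j(u)$, so $n_j=\rho^j/M$. Fix $y\in I_u$.

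Let $z$ be the number of level-$j$ vertices whose offset is at least $\omega_u$. Offsets differ by at least $\nu/M>\eta$, so exactly $zn_j$ vertex items of this level have size greater than $y$. We bound how many of them also have a core greater than $y$.

Vertex items have a rung label. By (7) and Lemma 8(2), exact links of level $j-1$ hold none of them. By Lemma 10(b) and (9), all but $O(n_j/k)$ are therefore held by exact level-$j$ bins. Such a bin holds only one item of type $\star$, and is of one of three kinds.

1. *A private bin with label $c_{1,1}$.* The private bins of $u$ were shrunk, so only $(z-1)n_j$ of these have capacity greater than $y$.
2. *A mode-0 bin at position 1 on side $\sigma$.* Lemma 11 bounds their number by $O(n_j/k)$.
3. *A mode-0 bin at position 1 on side $1-\sigma$.* This bin was not enlarged, because the other endpoint has a different level. If it holds a vertex item, the level-$j$ items it holds have total damage at least $\nu d_j$. Since level $j$ is good, this happens in at most $D_j/(\nu d_j)\le n_j/k$ bins.

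So at most $(z-1)n_j+O(n_j/k)$ of the $zn_j$ items have a core greater than $y$. The others cross $y$. ∎

**Lemma 13.** Every source of cost at most $2N\kappa$ has cost at least $(\mathrm{vc}(G)-O(N/k))\,\kappa$.

*Proof.* Call a vertex *marked* if it has the property in Lemma 12. The marked vertices, together with the vertices on levels that are not good, cover every edge. So at least $\mathrm{vc}(G)-O(N/k)$ vertices are marked.

Consider a level-$j$ vertex item with damage $\xi d_j>0$. Its size is at least $d_j$. Each non-core piece is at most $\xi d_j$ and at most half of the item. Hence the item contributes at least
$$\xi d_j\max\{1,\log(1/\xi)\}$$
to (5).

Let $\mu d_j$ be the length of the part of $\bigcup_{u:\,j(u)=j}I_u$ that the item crosses. We claim that its contribution is at least $\mu d_j\log(1/\eta)$. Put $s=\nu/M=k^4\eta$.

* If $\xi\le\eta$, then $\mu\le\xi$ and $\log(1/\xi)\ge\log(1/\eta)$.
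* If $\eta<\xi\le s$, then $\mu=\eta$ and $\xi\log(1/\xi)\ge\eta\log(1/\eta)$.
* If $\xi>s$, then $\mu\le\eta\lceil\xi/s\rceil\le2\xi/k^4$, so $\mu\log(1/\eta)\le\xi$ for large $k$.

This proves the claim. Sum it over all vertex items. The intervals $I_u$ within a level are disjoint, and each marked vertex of level $j$ contributes at least
$$(1-C_1/k)\,\frac{\rho^j}M\,\eta d_j\log\frac1\eta=(1-C_1/k)\,\kappa .$$
The lemma follows. ∎

### 4.6 Completing the reduction

Normalize the instance and set $\varepsilon=\eta$. Then $\varepsilon^{-2}=Nk^{12}\ge m$ for large $k$.

By (5), an $\varepsilon$-approximation has cost within $T\varepsilon=O(k^{-6})=O(N\kappa/k)$ of the minimum. By Lemma 9 its cost is at most $2N\kappa$, so Lemma 13 applies. Together the two lemmas give
$$\mathrm{cost}/\kappa=\mathrm{vc}(G)\pm O(N/k).$$
The left side can be evaluated within $\pm1$ in time polynomial in the sizes of the instance and the returned coupling.

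An algorithm as in Theorem 2 would therefore estimate $\mathrm{vc}(G)$ within $o(N)$ in time
$$2^{O(N/\log^{C-12}N)+O(\sqrt N)}.$$
For $C\ge C_0+12$, this contradicts Fact 7 and proves Theorem 2. ∎

## 5. Proof of Theorem 3

Define
$$F_i(y)=\sum_{b:\,p_i(b)\le y}p_i(b),\qquad F=\max_iF_i .$$
Then $F$ is the distribution function of a probability measure on $(0,1]$. The profile bound of [1, 8] states that
$$H_{\rm prof}:=\int\log(1/x)\,dF(x)\le\mathrm{OPT}.$$

Let $q$ be the multiset of greedy atoms. Fix $s\ge1$. For $0<y\le1$, define the nonincreasing function
$$\chi_y(x)=\begin{cases}1,&x\le y,\\ \min\{1/(s+1),\ y/x\},&x>y.\end{cases}$$

Stop greedy once it has output all its atoms larger than $y$. At this moment, some marginal $p_i$ has every residual capacity at most $y$. Consider one of its bins, with original capacity $x$ and residual capacity $r$. We claim that
$$r\le x\chi_y(x)+\sum_{w\text{ already placed in this bin}}\frac{(sy-w)_+}{s+1}. \tag{10}$$

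If $x\le y$, this follows from $r\le x$. If $x\ge(s+1)y$, it follows from $r\le y$. In the remaining case $r\le y<x$, so the bin contains some atom $w$. Adding $r\le x-w$ to $sr\le sy$ gives $(s+1)r\le x+(sy-w)$, which proves (10).

Sum (10) over the bins of $p_i$. Since $F_i\le F$ and $\chi_y$ is nonincreasing, $\int\chi_y\,dF_i\le\int\chi_y\,dF$. Hence
$$\sum_{w\in q,\ w\le y}w\ \le\ \int\chi_y(x)\,dF(x)+\sum_{w\in q,\ w>y}\frac{(sy-w)_+}{s+1}.$$

Integrate against $dy/y$ over $(0,1]$. The left side becomes $H(q)\ln2$. On the right,
$$\int_0^1\chi_y(x)\frac{dy}y=\ln\frac1x+\frac{1+\ln(s+1)}{s+1},\qquad\int_0^w(sy-w)_+\frac{dy}y=w(s-1-\ln s).$$
Therefore
$$H(q)\le H_{\rm prof}+\frac{s+\ln(1+1/s)}{(s+1)\ln2}.$$
Taking $s=1$ recovers the bound of [1]. Taking $s=9/5$ gives the constant $1.1551\ldots$ in Theorem 3. ∎

## 6. Remaining questions

For $m=\varepsilon^{-\mu}$ with $0<\mu<2$, Theorem 1 gives precision exponent at most $1+\mu/2$. Matching lower bounds are established only at the two endpoints. We also do not claim that the constant in Theorem 3 is optimal.

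## References

1. S. Compton, D. Katz, B. Qi, K. Greenewald, M. Kocaoglu. Minimum-entropy coupling approximation guarantees beyond the majorization barrier. AISTATS 2023. arXiv:2302.11838.
2. S. Compton. Efficient $\varepsilon$-approximate minimum-entropy couplings. arXiv:2509.19598, 2025.
3. H. Wang. The approximation complexity of minimum-entropy and concave-cost couplings. arXiv:2612.12535, 2026.
4. M. Kocaoglu, A. G. Dimakis, S. Vishwanath, B. Hassibi. Entropic causal inference. AAAI 2017.
5. F. Cicalese, L. Gargano, U. Vaccaro. Minimum-entropy couplings and their applications. *IEEE Trans. Inf. Theory*, 2019. arXiv:1901.07530.
6. C. T. Li. Efficient approximate minimum entropy coupling of multiple probability distributions. *IEEE Trans. Inf. Theory*, 2021. arXiv:2006.07955.
7. S. Compton. A tighter approximation guarantee for greedy minimum entropy coupling. ISIT 2022. arXiv:2203.05108.
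8. Y. Y. Shkel, A. K. Yadav. Information spectrum converse for minimum entropy couplings and functional representations. ISIT 2023. arXiv:2305.05745.
9. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
10. I. Dinur. The PCP theorem by gap amplification. *J. ACM* 54, 2007. The quasilinear version builds on E. Ben-Sasson and M. Sudan, Short PCPs with polylog query complexity, *SIAM J. Comput.* 38, 2008.
11. C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.* 43, 1991.
12. P. C. Gilmore, R. E. Gomory. A linear programming approach to the cutting-stock problem. *Operations Research* 9, 1961.
13. N. Karmarkar, R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. FOCS 1982.
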